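\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[algo2e,ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{fullpage}

\DeclareMathOperator{\eq}{eq}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{Playing Mastermind with a Telescoping Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Doerr, Doerr, Sp\"ohel, and Thomas proved that black-peg Mastermind with $n$ positions and $k$ colors can be won with $O(n\log\log n+k)$ guesses, and with $O\big(n\log\frac{\log n}{\log(n/k)}\big)$ guesses when $k=o(n)$. We give a short proof of both bounds that uses no probability and quotes no other result. Its core is a telescoping sum, which lets a list of queries carry further queries with bounded answers at no extra cost. The strategy is deterministic and runs in polynomial time. One more induction gives the optimal bound $O(k+n\log k/\log n)$, which is due to Martinsson and Su for randomized strategies and to Martinsson for deterministic ones.
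\end{abstract}

\section{Introduction}

In Mastermind with $n$ positions and $n$ colors (the rules are in Section~\ref{sec:rules}), binary search finds the secret code with $O(n\log n)$ guesses. A faster strategy has to extract many bits from a typical answer. The first such strategy was found by Doerr, Doerr, Sp\"ohel, and Thomas~\cite{DDST}, who achieved $O(n\log\log n)$ by a reduction to coin weighing. Martinsson and Su~\cite{MS} later reached the optimal order $O(n)$.

We derive the main theorem of~\cite{DDST}, for all numbers of colors, from three elementary lemmas. The same lemmas also yield the optimal bound.

\subsection{Mastermind}\label{sec:rules}

Write $[k]:=\{1,\dots,k\}$. Codemaker hides a string $z\in[k]^n$. Codebreaker repeatedly guesses a string $x\in[k]^n$ and is told the number of black pegs,
\[
\eq(z,x):=|\{i\in[n]\mid z_i=x_i\}|.
\]
His guesses may depend on earlier answers, and he wins when he guesses $z$. We never use the white pegs of the board game. To exclude trivial cases we assume $k\ge2$ and $n\ge4$. The symbol $\log$ stands for the logarithm to base two.

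\subsection{Previous Results}\label{sec:previous}

Erd\H os and R\'enyi~\cite{ER} showed that two colors require $\Theta(n/\log n)$ guesses. Chv\'atal~\cite{Chvatal} extended this to $\Theta(n\log k/\log n)$ for $k\le n^{1-\varepsilon}$ by analyzing random guesses.

Doerr et al.~\cite{DDST} proved the bounds of Theorem~\ref{thm:main} below. They first find a wrong (`dummy') color for every position. They then eliminate colors block by block with the coin-weighing theorem of Grebinski and Kucherov~\cite{GK}, and they apply Chv\'atal's theorem once few colors are left. Their deterministic polynomial-time version rests on an algorithm of Bshouty~\cite{Bshouty}.

The $O(n)$ strategy of Martinsson and Su~\cite{MS} for $k=n$ also starts with dummy colors. A randomized reduction, credited to Steger, turns the secret into a permutation, so that each step of a binary search has answer $0$ or $1$. Two recursive procedures then combine these steps in the manner of the coin-weighing scheme of Cantor and Mills~\cite{CM}. Martinsson and Su also remark that treating the levels of the search one after another gives $O(n\log\log n)$. This is the shortest earlier route to Theorem~\ref{thm:main} that we know. Written out, it needs four ingredients: dummy colors, the random reduction, a coin-weighing theorem, and a separate result such as Chv\'atal's for $k=n^{o(1)}$.

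Martinsson~\cite{Martinsson} showed that the deterministic query complexity is $\Theta(k+n\log k/\log n)$. He develops a general theory of query games with two master theorems. The first treats queries with answer $0$ or $1$. Codes with repeated colors require the harder second one, which treats queries with bounded answers.

\subsection{Our Contribution}

The bounds in this paper are known; what we offer is a simpler proof. It replaces the four ingredients above by Lemmas~\ref{lem:carry}--\ref{lem:histogram}, each proved from scratch in a few lines.

The main one is Lemma~\ref{lem:carry}, which handles a query with $2^r$ possible answers as cheaply as $r$ binary queries. Repeated colors therefore cause no difficulty, and neither randomness nor a reduction to permutations is needed. We also work throughout with differences of two guesses, which makes dummy colors unnecessary. As a result, one deterministic strategy covers all $k$, down to $k=2$.

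\subsection{Related Work}

Several ideas are borrowed. Gaining a bit from the parity of a sum and a difference goes back to Cantor and Mills~\cite{CM} and is the basic step in~\cite{MS}. Lemma~\ref{lem:carry} is a chained form of this step, and the recursion in Lemma~\ref{lem:many} follows the pattern of~\cite{CM}. Reading bounded integers as the digits of one number is familiar from the constructions of Lindstr\"om~\cite{Lindstrom} and Bshouty~\cite{Bshouty}; the latter also uses the weight of a set to bound the weight of its halves. Statements close to Lemma~\ref{lem:many} appear in~\cite{Bshouty,Martinsson}.

The halving phases, and the harmonic sum they produce, come from~\cite{DDST} and the remark in~\cite{MS}. Preparing one part of the board while solving another, as we do in Section~\ref{sec:linear}, is the central idea of~\cite{MS}. As far as we recall, Martinsson's proof of his second master theorem also fixes queries in batches. We have not compared Lemma~\ref{lem:carry} with the details of that proof and claim no priority for it.

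\subsection{Organization of this paper}

Section~\ref{sec:main} contains the complete proof of the theorem of Doerr et al. Section~\ref{sec:linear} is a supplement that improves the bound to the optimal one.

\section{An Explicit $O(n\log\log n)$ Strategy}\label{sec:main}

We prove the following form of~\cite[Theorem~1]{DDST}. The original asserts the first bound for $k=\Omega(n)$ and the second for $k=o(n)$, both for the expected number of guesses of a randomized strategy.

\begin{theorem}\label{thm:main}
Black-peg Mastermind with $n$ positions and $k$ colors has a deterministic winning strategy, computable in time polynomial in $n$ and $k$, with the following properties.
\begin{itemize}
\item For every $k$, it makes $O(n\log\log n+k)$ guesses.
\item For $k\le n/2$, it makes $O\left(n\log\left(\frac{\log n}{\log(n/k)}\right)\right)$ guesses.
\end{itemize}
The implied constants are absolute.
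\end{theorem}

\subsection{Main Ideas}

Codebreaker keeps the positions partitioned into blocks and knows how often each color occurs in each block. In every phase he halves all blocks. This requires $O(n)$ bits of information. We show that with $m$ blocks he can collect $\Omega(\log m)$ bits per guess. For $k=n$, phase $j$ then costs $O(n/j)$ guesses, and the total is $O(n\log\log n)$.

To see where the gain comes from, let $a$, $b$, and $s$ be the answers to queries on disjoint parts of the board. If we ask for $a+b+s$ and $a-b$, the sum $2a+s$ reveals the parity of $s$. When $s\in\{0,1\}$, two queries thus give all three answers. For larger $s$ we link many such pairs, subtracting the $a$ of each pair in the next one. A weighted sum of the answers then telescopes, and $N$ pairs reveal a residue modulo $2^N$.

\subsection{Precise Description of the Strategy}

\subsubsection{Tests and Bundles}

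A \emph{test on} a set $P\subseteq[n]$ is a pair $t=(x,x')$ of strings in $[k]^n$ that agree outside $P$. Its \emph{value} is $\eq(z,x)-\eq(z,x')$, so asking a test costs two guesses. Positions outside $P$ contribute nothing to the value. A \emph{zero test} has $x=x'$.

Swapping $x$ and $x'$ gives a test $-t$ with the opposite value. If $t$ and $t'$ are tests on disjoint sets $P$ and $P'$, then copying $t$ on $P$ and $t'$ elsewhere gives a test $t+t'$ on $P\cup P'$, whose value is the sum of the two values. In calculations we use the same letter for a test and its value.

A test has \emph{width} $r$, a positive integer, if it comes with a known interval of $2^r$ consecutive integers that contains its value. A \emph{bundle} on $P$ is a list of such tests on $P$, and its width is the sum of their widths. In particular, a bundle of width $w$ has at most $w$ tests. A list of tests \emph{encodes} some other tests if their values can be computed from its values and the known intervals.

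\subsubsection{Encoding Bundles}

The first lemma says that three lists of arbitrary tests can carry a bundle for free.

\begin{lemma}\label{lem:carry}
Let $L_1,L_2,L_3$ be lists of $2w$ tests each, and let $S$ be a bundle of width at most $3w$. Suppose that these four are on pairwise disjoint sets. Then, without making a guess, Codebreaker can construct a list of $6w$ tests on the union of these sets that encodes $L_1$, $L_2$, $L_3$, and $S$.
\end{lemma}

\begin{proof}
Let $N:=3w$. In $S$, insert $r-1$ zero tests after each test of width $r$, and append zero tests to obtain a list $s_0,\dots,s_{N-1}$. All its values can be read off from $\sum_i2^is_i$ modulo $2^N$. Indeed, if the first test has width $r$, this residue gives $s_0$ modulo $2^r$, and hence $s_0$. Subtract $s_0$, divide by $2^r$, and continue modulo $2^{N-r}$.

Now take tests from $L_1,L_2,L_3$ in rotation and name them $b_0,a_0,b_1,a_1,\dots,b_{N-1},a_{N-1}$. Let $a_{-1}$ be a zero test. Any three consecutive terms of the sequence are on disjoint sets, so we may form the $2N=6w$ tests
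\[
u_i:=a_i+b_i-a_{i-1}+s_i,\qquad v_i:=a_i-b_i\qquad(0\le i<N).
\]
Their values satisfy
\begin{equation}\label{eq:step}
u_i+v_i=2a_i-a_{i-1}+s_i,
\end{equation}
and therefore
\[
\sum_{i=0}^{N-1}2^i(u_i+v_i)=2^Na_{N-1}+\sum_{i=0}^{N-1}2^is_i.
\]
Reducing modulo $2^N$ gives all $s_i$. Then~\eqref{eq:step} gives $a_0,a_1,\dots$ in turn, and $b_i=a_i-v_i$.
\end{proof}

Iterating the lemma saves a logarithmic factor.

\begin{lemma}\label{lem:many}
Given $m$ bundles of width at most $w$ on pairwise disjoint sets, Codebreaker can find all their values with $O(wm/\log(2m))$ guesses.
\end{lemma}

\begin{proof}
Let $f(h):=(h+1)3^h$. We show by induction that any $f(h)$ such bundles are encoded by a list of $2w3^h$ tests on the union of their sets. For $h=0$, pad the bundle with zero tests. Given $f(h+1)=3f(h)+3^{h+1}$ bundles, encode three groups of $f(h)$ bundles by lists $L_1,L_2,L_3$. Join the remaining bundles into one bundle $S$ of width at most $3\cdot w3^h$, and apply Lemma~\ref{lem:carry}.

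Now take the least $h$ with $f(h)\ge m$, adding empty bundles as needed. Since $f$ grows by a factor of at most $6$ per step, we have $f(h)\le6m$ and $m\le6^h$. The number of tests is thus $2wf(h)/(h+1)=O(wm/\log(2m))$.
\end{proof}

\subsubsection{Halving the Blocks}

For $P\subseteq[n]$ and a color $c$, let $n_c(P):=|\{i\in P\mid z_i=c\}|$. These numbers form the \emph{histogram} of $P$.

Suppose that all colors occurring in a set $Q$ are among the distinct colors $c_1,\dots,c_p$. For $1\le j<p$, the $j$th \emph{comparison} is the test whose two strings have color $c_j$, respectively $c_{j+1}$, throughout $Q$, and color $1$ elsewhere. Its value is $n_{c_j}(Q)-n_{c_{j+1}}(Q)$. Since the counts add up to $|Q|$, these $p-1$ differences determine the histogram of $Q$.

\begin{lemma}\label{lem:histogram}
Let $Q\subseteq P$, and suppose that the histogram of $P$ is known. Then the histogram of $Q$ is determined by a bundle on $Q$ of width at most $2|P|$, in which each test has width at most $\lceil\log(|P|+1)\rceil$.
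\end{lemma}

\begin{proof}
Use the comparisons on $Q$ for the colors $c_1,\dots,c_p$ that occur in $P$. The $j$th value lies between $-n_{c_{j+1}}(P)$ and $n_{c_j}(P)$. With $e_j:=n_{c_j}(P)+n_{c_{j+1}}(P)$, this test has width $\lceil\log(e_j+1)\rceil\le e_j$. Finally, $e_j\le|P|$ and $\sum_je_j\le2|P|$.
\end{proof}

Set $\ell:=\min\{k,n\}$, $m:=\lceil n/\ell\rceil$, and $J:=\lceil\log\ell\rceil$. Algorithm~\ref{algo} is the whole strategy. Blocks are allowed to be empty.

\begin{algorithm2e}[ht]
Partition $[n]$ into $m$ blocks of size at most $\ell$\;
Find their histograms from the comparisons for all $k$ colors, asking these directly or via Lemma~\ref{lem:many}, whichever takes fewer guesses\label{line:start}\;
\For{$j=1,\dots,J$}{
Split each block into two halves whose sizes differ by at most one\;
For each block, form the bundle of Lemma~\ref{lem:histogram} for its first half\;
Evaluate all these bundles together by Lemma~\ref{lem:many}\;
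Obtain the histograms of the second halves by subtraction, and take the halves as the new blocks\;
}
Read off $z$ from the histograms and guess it\;
\caption{Halving the blocks}\label{algo}
\end{algorithm2e}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
After $J$ phases every block has at most one position, so the histograms determine $z$. All steps are explicit and involve lists and integers of polynomial length. It remains to count the guesses.

Line~\ref{line:start} has fewer than $mk\le n+k$ comparisons. Their values lie in $[-k,k]$, so those of one block form a bundle of width $O(k\log k)$. This line therefore costs
\begin{equation}\label{eq:start}
O\left((n+k)\min\left\{1,\frac{\log k}{\log(2m)}\right\}\right)
\end{equation}
guesses. Phase $j$ starts with $m2^{j-1}$ blocks of size at most $2^{J-j+1}$, so each bundle has width at most $2^{J-j+2}$. Since $m2^J\le2m\ell\le4n$, Lemma~\ref{lem:many} bounds the cost of all phases by
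\begin{equation}\label{eq:phases}
O\left(n\sum_{j=1}^J\frac1{j+\log m}\right).
\end{equation}
As $J\le\lceil\log n\rceil$, the sum of~\eqref{eq:start} and~\eqref{eq:phases} is $O(n\log\log n+k)$.

Now let $k\le n/2$ and put $\rho:=\log k/\log(n/k)$. We have $m\ge n/k$ and $J\le2\log k$. The minimum in~\eqref{eq:start} is at most $\min\{1,\rho\}\le\log(1+\rho)$. The sum in~\eqref{eq:phases} is at most
\[
\int_0^{2\log k}\frac{dx}{x+\log(n/k)}=\ln(1+2\rho)\le2\log(1+\rho).
\]
Since $1+\rho=\log n/\log(n/k)$, the second bound follows.
\end{proof}

\section{A Linear Number of Guesses}\label{sec:linear}

The factor $\log\log n$ arises because each phase is finished before the next begins. Letting them overlap gives the optimal bound of~\cite{MS,Martinsson}.

\begin{theorem}\label{thm:linear}
Black-peg Mastermind with $n$ positions and $k$ colors has a deterministic polynomial-time winning strategy with $O(k+n\log k/\log n)$ guesses.
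\end{theorem}

Let $w_h:=21\cdot3^h$. In a \emph{light round} of level $h$, Codebreaker obtains the values of one bundle of width at most $w_h$. In a \emph{heavy round} of level $h$, he obtains the values of one list of $2w_h$ arbitrary tests. The bundle or list is fixed at the start of its round and may depend on earlier rounds.

\begin{claim}\label{claim:rounds}
Let $P$ be a set of at most $6^h$ positions whose histogram is known. Using only tests on $P$, Codebreaker can determine $z$ on $P$ in $2^h$ light rounds followed by $2^h$ heavy rounds, all of level $h$.
\end{claim}

\begin{proof}
For $h=0$ the histogram already determines $z$ on $P$. Assume the claim for $h$, and let $|P|\le6^{h+1}$. Partition $P$ into sets $P_1,\dots,P_6$ of size at most $6^h$. Codebreaker plays four stages, each consisting of $2^h$ rounds of level $h+1$. The first two stages are light and the last two are heavy.
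\begin{itemize}
\item[(1)] \emph{Find the histograms of the six parts.} Those of $P_1,\dots,P_5$ suffice. For them, Lemma~\ref{lem:histogram} gives tests of total width at most $10\cdot6^{h+1}=2^h\cdot20\cdot3^{h+1}$, each of width at most $3(h+1)\le3^{h+1}$. Put these tests into bundles one by one, closing a bundle once its width reaches $20\cdot3^{h+1}$. This produces at most $2^h$ bundles, each of width at most $w_{h+1}$. After this stage the induction hypothesis applies to every part.

\item[(2)] \emph{Play the light rounds of $P_1,P_2,P_3$ side by side.} In each round, the three bundles form one bundle of width at most $3w_h=w_{h+1}$.

\item[(3)] \emph{Play the heavy rounds of $P_1,P_2,P_3$ together with the light rounds of $P_4,P_5,P_6$.} In each round, the first three parts supply three lists of $2w_h$ tests. The other three together supply a bundle of width at most $3w_h$. Lemma~\ref{lem:carry} encodes all of these by one list of $6w_h=2w_{h+1}$ tests.

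\item[(4)] \emph{Play the heavy rounds of $P_4,P_5,P_6$ side by side.} Each round again has $6w_h=2w_{h+1}$ tests.
\end{itemize}
Every part has now had its light rounds followed by its heavy rounds, so $z$ is known on $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
If $k\le\sqrt n$, then $\rho=\log k/\log(n/k)\le2\log k/\log n$, and Theorem~\ref{thm:main} gives $O(n\log(1+\rho))=O(n\log k/\log n)$ guesses.

If $k>\sqrt n$, it suffices to achieve $O(k+n)$. Find the histogram of $[n]$ with $k$ monochromatic guesses. Apply Claim~\ref{claim:rounds} with the least $h$ such that $6^h\ge n$, and ask every test of every round directly. This takes at most $2^h(w_h+2w_h)=63\cdot6^h=O(n)$ tests. The recursion involves $O(n)$ sets, each requiring polynomial work.
\end{proof}

\end{document}
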